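\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem*{maincor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Log}{\operatorname{Log}}

\title[Negative Lyapunov Exponents]{Negative Lyapunov Exponents\\
 on Julia Sets of Entire Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F10; Secondary 30D05, 37D25}

\begin{document}

\begin{abstract}
By a theorem of Przytycki, an invariant probability measure on the Julia
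set of a rational map has nonnegative Lyapunov exponent. We show that
this theorem is false for transcendental entire functions. Our
counterexample is a cosine map whose Julia set is the whole plane, whose
spherical derivative is at most $1/2$ on the entire postsingular set,
and whose postsingular set carries an invariant probability measure.

This map has two singular values, and we prove that no smaller number is
possible: Przytycki's theorem does hold for all exponential maps.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Main Results}

Let $f$ be a rational or entire function, and let $\mu$ be an ergodic
$f$-invariant Borel probability measure. The \emph{Lyapunov exponent} of
$\mu$ is
\[
 \chi(\mu):=\int\log\|f'\|\,d\mu,\qquad\text{where}\qquad
 \|f'(z)\|:=|f'(z)|\,\frac{1+|z|^2}{1+|f(z)|^2}
\]
is the norm of the derivative in the spherical metric. It is defined
whenever the positive or the negative part of the integrand is
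integrable.

Przytycki \cite{przytycki} showed in 1993 that \emph{if $f$ is rational
and $\mu$ is supported on the Julia set $J(f)$, then $\chi(\mu)\geq0$.}
Thus attracting cycles account for all negative exponents. This is one
of the basic facts in the ergodic theory of rational maps; a short proof
is given by Rivera-Letelier in \cite[Appendix~A]{riveraletelier}.

Both proofs use the compactness of the sphere. If $f$ is transcendental,
the support of $\mu$ may accumulate at the essential singularity, and
the question whether $\chi(\mu)$ must still be nonnegative has, as far
as we know, remained open. The closest result is due to Jov\'e, who
points out the lack of such a theorem in her work on transcendental
Pesin theory \cite[Section~4]{jove}. She proves nonnegativity for the
harmonic measure of a simply connected attracting basin, under
assumptions on the shape of the basin, the growth of $f$ and the
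distribution of the singular values. There are also results on the
exponents of individual orbits: Levin, Przytycki and Shen \cite{lps}
treat the singular orbit of an exponential map, and Weinstein
\cite{weinstein} treats orbits which do not accumulate on the singular
set.

In this article, we answer the question in the negative. The
counterexample belongs to the family
\begin{equation}\label{eqn:family}
 f_{\alpha,\beta}(z):=\alpha+(\beta-\alpha)\sin^2z,\qquad\alpha\neq\beta,
\end{equation}
which up to affine conjugacy is the \emph{cosine family}
$z\mapsto a\cos z+b$. The singular values of $f_{\alpha,\beta}$ are its
two critical values $\alpha$ and $\beta$. (Below, $P(f)$ is the
postsingular set; see the end of this section for notation.)

\begin{mainthm}[Negative exponents]\label{mainthm:cosine}
For every $\theta\in(0,1)$, there are a cosine map $f=f_{\alpha,\beta}$
and a number $\theta'>0$ with the following properties.
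\begin{enumerate}
 \item $J(f)=\C$.
 \item $\theta'\leq\|f'(z)\|\leq\theta$ for all $z\in P(f)$.
 \item There is a nonatomic ergodic invariant probability measure $\mu$
  on $P(f)$, and it satisfies $\int(\log^+|z|)^{1/3}\,d\mu<\infty$.
\end{enumerate}
In particular, $\log\|f'\|$ is $\mu$-integrable and
$\chi(\mu)\leq\log\theta<0$.
\end{mainthm}

\begin{remark}
The contraction is not an artifact of the spherical metric. Almost every
orbit visits a fixed bounded disk with positive frequency, and at these
times the Euclidean derivative $|(f^n)'(z)|$ is $O(\theta^n)$. For the
same reason, the exponent of $\mu$ takes the same value in every
continuous conformal metric on $\C$ for which it is defined.
\end{remark}

According to \cite{lps}, the lower Lyapunov exponent of an exponential
map at its singular value is negative only if there is an attracting
cycle. For cosine maps, this fails even if \emph{all} singular values
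are assumed to have negative exponent.

\begin{maincor}[Exponents of critical values]
There is a cosine map $f$ with $J(f)=\C$ such that each critical value
$v$ satisfies
\[
 -\infty<\liminf_{n\to\infty}\frac1n\log|(f^n)'(v)|<0 .
\]
\end{maincor}

A transcendental entire function with only one singular value is
affinely conjugate to an exponential map. So the following theorem shows
that the number of singular values in Theorem~\ref{mainthm:cosine} is
optimal.

\begin{mainthm}[Exponential maps]\label{mainthm:exp}
Let $f(z)=\lambda e^z$ with $\lambda\neq0$, and let $\mu$ be an ergodic
invariant probability measure on $J(f)$ for which $\chi(\mu)$ is
defined. Then $\chi(\mu)\geq0$.
\end{mainthm}

Finally, we record what the classical arguments give for general entire
functions. Set $f^{\#}:=|f'|/(1+|f|^2)$ and
\[
 Q(z):=(1+|z|)\Bigl(1+\max_{|w-z|\leq1}f^{\#}(w)\Bigr).
\]

\begin{mainthm}[Necessary conditions]\label{mainthm:necessary}
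Let $f$ be a transcendental entire function, and let $\mu$ be an ergodic
invariant probability measure on $J(f)$ with $\chi(\mu)<0$. Then $\mu$
is supported on $P(f)$, and $\int\log Q\,d\mu=\infty$.
\end{mainthm}

\begin{remark}
For a cosine map, $f^{\#}$ is bounded, so the last condition means that
$\int\log^+|z|\,d\mu=\infty$. Hence the power $1/3$ in
Theorem~\ref{mainthm:cosine} cannot be replaced by $1$. We do not know
the best possible power.
\end{remark}

\subsection*{Idea and Structure of the Proof}

A cosine map can contract the spherical metric at a large point $z$ in
two ways. The point may \emph{climb}, meaning that $|f(z)|$ is somewhat
larger than $|z|^2$. Or it may \emph{fall}: it lies within distance
about $|z|^{-2}$ of a critical point, so that $f(z)$ lies within
distance about $|z|^{-4}$ of $\alpha$ or $\beta$. We choose the
parameters so that both critical orbits do nothing but climb and fall.

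The difficulty is to avoid creating an attracting cycle, and this is
where two critical values are needed. When one critical orbit falls from
a record height $R$, we let it land next to the \emph{other} critical
value. It then follows the other orbit until that one reaches its own
record height, which is about $R^4$. At this moment the two points are
very close on the sphere, but far apart in the plane. So we can arrange
that one of them falls while the other climbs on to height about
$R^{16}$. Now the two orbits exchange their roles. The times between
records grow like the Fibonacci numbers, while only two climbs are added
at each stage. Hence the orbits spend most of their time in a bounded
set, which yields the invariant measure.

This pattern of two orbits following each other in turn is familiar from
the separatrices of a Cherry flow with golden mean rotation number. In
that setting, however, contraction at the saddle makes the passages so
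slow that no invariant probability measure survives away from the
equilibria; see Saghin and Vargas \cite{saghinvargas}. Fast recurrence
to a singularity has also been used to produce measures with undefined
or infinite exponent for interval maps \cite{olivares,pedreirapinheiro}.

Section~\ref{sec:estimates} contains two elementary estimates for cosine
maps. The parameters are constructed in Section~\ref{sec:construction},
and Theorem~\ref{mainthm:cosine} is deduced in Section~\ref{sec:proof}.
Section~\ref{sec:exp}, which is independent of these, derives
Theorem~\ref{mainthm:exp} from the theorem of Levin, Przytycki and Shen.
Theorem~\ref{mainthm:necessary} is proved in
Appendix~\ref{app:necessary}.

\subsection*{Notation}

We write $\D_r(z)$ for the open Euclidean disk of radius $r$ about $z$.
The spherical metric is $|dz|/(1+|z|^2)$, and $\Log$ is the principal
branch of the logarithm. Closures and boundaries are taken in $\C$.

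The \emph{singular values} of an entire function $f$ are its critical
values, its finite asymptotic values and their limit points. The
\emph{postsingular set} $P(f)$ is the closure of the union of their
forward orbits. See \cite{bergweiler} for background on the Fatou set
$F(f)$ and the Julia set $J(f)$.

An ergodic invariant probability measure $\mu$ lifts to an ergodic
shift-invariant probability measure on the space of two-sided orbits
$(z_n)_{n\in\Z}$ of $f$, its \emph{natural extension}. The phrase
``almost every two-sided orbit'' refers to this measure. If
$\chi(\mu)<-2\kappa<0$, then Birkhoff's theorem shows that almost every
two-sided orbit satisfies
\begin{equation}\label{eqn:birkhoff}
 \|(f^n)'(z_0)\|=O(e^{-2\kappa n})\quad\text{and}\quad
 \|(f^n)'(z_{-n})\|=O(e^{-2\kappa n})\qquad(n\to+\infty).
\end{equation}

\section{Inverse Branches and Shadowing}\label{sec:estimates}

In this section and the next, $f=f_{\alpha,\beta}$ is as in
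(\ref{eqn:family}) and $a:=\beta-\alpha$. We have
\begin{equation}\label{eqn:derivative}
 f'(z)=a\sin2z\qquad\text{and}\qquad(f')^2=4(f-\alpha)(\beta-f).
\end{equation}
The critical points in $\pi\Z$ are mapped to $\alpha$, and those in
$\pi/2+\pi\Z$ to $\beta$. If $c$ is any critical point, then
\begin{equation}\label{eqn:critical}
 f(z)-f(c)=\pm a\sin^2(z-c).
\end{equation}
We measure the nonlinearity of $f$ at a noncritical point $z$ by
\[
 N(z):=(1+|z|^2)(1+|\cot2z|).
\]

Our construction depends on a large number $K$. We set $L:=\log K$, and
consider only parameters $(\alpha,\beta)$ in the bidisk
\[
 \Omega:=\D_{10}(iL/2)\times\D_{10}(100+iL/2).
\]
Thus $a\in\D_{20}(100)$. We write $X\lesssim Y$ if $X\leq L^CY$ for some
absolute constant $C$, and $X\approx Y$ if $X\lesssim Y\lesssim X$. The
symbol $o(\cdot)$ refers to $K\to\infty$, and is \emph{uniform in all
other variables and indices}. All statements are made for $K$ larger
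than a suitable absolute constant.

\subsection*{Inverse Branches}

The first lemma provides the points at which orbits will climb.

\begin{lem}[Preimages of large points]\label{lem:branches}
Let $h\geq K$ and $\xi\in\R$. Then there is a holomorphic map
\[
 G_{h,\xi}\colon\Omega\times\D_{h/2}(h)\to
 \D_3\bigl(\xi+\tfrac i2\log h\bigr)
\]
such that $z=G_{h,\xi}(\alpha,\beta,w)$ satisfies $f(z)=w$,
\[
 \|f'(z)\|\approx\frac{1+|z|^2}{h}\qquad\text{and}\qquad
 N(z)\leq3(1+|z|^2).
\]
\end{lem}

\begin{proof}
The equation $f(z)=w$ is equivalent to $\cos2z=p$, where
$p:=(\alpha+\beta-2w)/a$. Since $|p|$ is large, we can define
\[
 \omega:=-p\bigl(1+\sqrt{1-p^{-2}}\bigr)=\frac{4w}{a}\,(1+o(1)),
\]
and $z$ is a solution whenever $e^{-2iz}=-\omega$. The number $\omega/h$
has modulus between $1/61$ and $1$, and argument between $-1$ and $1$.
Choose $x\in\pi/2+\pi\Z$ with $|x-\xi|\leq\pi/2$, and set
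$z:=x+\frac i2\Log\omega$. Then $f(z)=w$, and the real and imaginary
parts of $z-\xi-\frac i2\log h$ both have modulus less than $2.1$.

By (\ref{eqn:derivative}), we have $|f'(z)|=2|w|(1+o(1))$, which gives
the first estimate. The second holds because $\operatorname{Im}z\geq1$,
and hence $|\cot2z|\leq2$.
\end{proof}

\subsection*{Shadowing}

The second lemma says how long a perturbation of an orbit evolves
linearly.

\begin{lem}[Linear shadowing]\label{lem:shadowing}
There is an absolute constant $\eps_0>0$ with the following property.
Let $z_n=f^n(z_0)$ and $w_n=f^n(w_0)$ be two orbits, and suppose that
$z_0,\dots,z_{m-1}$ are not critical. Set
\[
 e_n:=(f^n)'(z_0)(w_0-z_0)\qquad\text{and}\qquad
 \tau_n:=|e_n|(1+|\cot2z_n|).
\]
If $\eps:=\sum_{n<m}\tau_n\leq\eps_0$, then
\begin{align*}
 w_n-z_n&=e_n(1+O(\eps))&&\text{for $n\leq m$},\\
 f'(w_n)&=f'(z_n)(1+O(\tau_n))\quad\text{and}\quad N(w_n)\leq4N(z_n)
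 &&\text{for $n<m$},
\end{align*}
with absolute implied constants.
\end{lem}

\begin{proof}
If $z$ is not critical and $\zeta$ is small, the addition formulas give
\begin{align*}
 f(z+\zeta)-f(z)&=f'(z)\,\zeta\cdot\frac{\sin\zeta}{\zeta}
   (\cos\zeta+\cot2z\,\sin\zeta),\\
 f'(z+\zeta)&=f'(z)(\cos2\zeta+\cot2z\,\sin2\zeta),\\
 \cot2(z+\zeta)&=\frac{\cot2z\,\cos2\zeta-\sin2\zeta}
   {\cos2\zeta+\cot2z\,\sin2\zeta}.
\end{align*}
Suppose that $n\leq m$ and that $|w_j-z_j|\leq2|e_j|$ for all $j<n$. By
the first formula,
\[
 w_n-z_n=e_n\prod_{j<n}(1+O(\tau_j))=e_n(1+O(\eps)).
\]
If $\eps_0$ is small, then $|w_n-z_n|\leq2|e_n|$, so the first claim
follows by induction. The other two follow from the remaining formulas,
with $z=z_n$ and $\zeta=w_n-z_n$.
\end{proof}

\section{Choosing the Parameters}\label{sec:construction}

\subsection*{Heights and Times}

The critical orbits will climb along the sequence of heights
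\[
 h_{-1}:=L/2,\qquad h_0:=K,\qquad h_{j+1}:=Kh_j^2\quad(j\geq0).
\]
They will fall only from every second one of these, namely from
\[
 R_k:=h_{2k+1}=K^{4^{k+1}-1}\quad(k\geq0);\qquad\text{note that}\quad
 R_{k+1}=K^3R_k^4.
\]
Set $v_k:=\alpha$ for even $k$ and $v_k:=\beta$ for odd $k$. Fix
critical points $c_k$, independent of the parameters, such that
\[
 |c_k-R_k|\leq\pi/2\qquad\text{and}\qquad f(c_k)=v_{k+1}.
\]
The orbit of $v_k$ will arrive near $c_k$ at the time $m_k$ defined by
\[
 m_0:=2,\qquad m_1:=4,\qquad m_{k+2}:=m_k+m_{k+1}+3.
\]
By induction, $m_k\leq2^{k+2}$.

\begin{defn}[Admissible maps]\label{defn:admissible}
The map $f$ is \emph{$k$-admissible} if, for $0\leq n<m_k$, the point
$z_n=f^n(v_k)$ satisfies
\begin{enumerate}
 \item[(a)] $\bigl|\log\|f'(z_n)\|+L\bigr|\leq L/4-2^{-n}$;
 \item[(b)] $N(z_n)\leq R_k/\sqrt K$;
 \item[(c)] $\bigl|\log(|z_n|/h_j)\bigr|\leq2-2^{-n}$ for some
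  $j\in\{-1,0,\dots,2k\}$.
\end{enumerate}
\end{defn}

\begin{remark}
Condition (a) holds whenever $\|f'(z_n)\|\approx1/K$, and it implies
that
\begin{equation}\label{eqn:window}
 K^{-5/4}\leq\|f'(z_n)\|\leq K^{-3/4}.
\end{equation}
The terms $2^{-n}$ keep errors from accumulating. If (a) or (c) holds at
time $n$, and its left-hand side is changed by at most $2^{-n-1}$, then
the inequality required at any later time is still satisfied.
\end{remark}

\subsection*{The Induction}

At stage $k$, we use the positions of the two critical orbits at the
times $m_k$ and $m_{k+1}$ as coordinates. They range over the bidisk
\[
 \Delta_k:=\D_{1/R_k}(c_k)\times\D_1(c_{k+1}).
\]

\begin{prop}[Nested families]\label{prop:nested}
If $K$ is sufficiently large, then there are holomorphic maps
$\Phi_k\colon\Delta_k\to\Omega$, $k\geq0$, such that the following hold
for all $(s,t)\in\Delta_k$ and $f=f_{\Phi_k(s,t)}$.
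\begin{enumerate}
 \item[(i)] $f^{m_k}(v_k)=s$ and $f^{m_{k+1}}(v_{k+1})=t$.
 \item[(ii)] $f$ is $k$-admissible and $(k+1)$-admissible.
 \item[(iii)] If $k\geq1$, then $\Phi_k(\Delta_k)$ lies in a compact
  subset of $\Phi_{k-1}(\Delta_{k-1})$, and
  \[
   \left|\log\frac{|f^{m_{k-1}+1+n}(v_{k-1})|}{|f^n(v_k)|}\right|
   \leq2^{-n}\qquad\text{for $0\leq n\leq m_k$}.
  \]
\end{enumerate}
\end{prop}

\begin{proof}
We begin with $k=0$. Let $(s,t)\in\Delta_0$ and
$(\alpha,\beta)\in\Omega$. For $j\geq0$, the branch $G_{h_{j+1},h_j}$
from Lemma~\ref{lem:branches} has values of the form $h_j(1+o(1))$, so
these branches can be composed. Suppressing the arguments $\alpha$ and
$\beta$, we set
\begin{align*}
 \alpha'&:=G_{h_0,0}\circ G_{h_1,h_0}(s),\\
 \beta'&:=G_{h_0,100}\circ G_{h_1,h_0}\circ G_{h_2,h_1}\circ
   G_{h_3,h_2}(t).
\end{align*}
The map $(\alpha,\beta)\mapsto(\alpha',\beta')$ sends $\Omega$ into the
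concentric bidisk of radius $3$. By Cauchy's estimate, it contracts the
maximum norm on the closure of the latter by the factor $3/7$. Let
$\Phi_0(s,t)$ be its fixed point. As a uniform limit of iterates, it is
holomorphic in $(s,t)$, and (i) holds by construction.

Let $j\in\{0,1\}$ and $n<m_j$. The point $f^n(v_j)$ has modulus
$h_{n-1}(1+o(1))$. By Lemma~\ref{lem:branches}, we have
$\|f'\|\approx1/K$ and $N\lesssim h_{2j}^2=R_j/K$ at this point. This
proves (ii).

Now suppose that $\Phi_k$ has been constructed. We will find a
holomorphic function $\sigma$ on $\Delta_{k+1}$ such that we can take
\begin{equation}\label{eqn:nextfamily}
 \Phi_{k+1}(t,u):=\Phi_k(\sigma(t,u),t).
\end{equation}
From now on, $f=f_{\Phi_k(s,t)}$, and all objects defined in terms of
$f$ are functions of $(s,t)$. We abbreviate
\[
 m:=m_{k+1},\qquad v:=v_{k+1},\qquad R:=R_{k+1},\qquad
 \rho:=\frac1{KR_k^2}.
\]
Thus $4\leq m\leq2^{k+3}$ and $\rho^2=K/R$. We will work in the smaller
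bidisk
\[
 \Delta':=\D_\rho(c_k)\times\D_{1/R}(c_{k+1}),
\]
whose closure is a compact subset of $\Delta_k$.

\smallskip\noindent
\emph{Step 1: The derivative along the orbit of $v$.}
Set $z_n:=f^n(v)$, so that $z_m=t$, and let $A(s,t):=(f^m)'(v)$. Since
$f$ is $(k+1)$-admissible, (\ref{eqn:window}) gives
\begin{equation}\label{eqn:A}
 K^{-5m/4}R^2\lesssim|A|\lesssim K^{-3m/4}R^2\qquad\text{on $\Delta_k$}.
\end{equation}
Hence $\log|A|$ is pluriharmonic on $\Delta_k$, with oscillation at most
$mL$. Both radii of $\Delta'$ are at most $1/R_k$ times those of
$\Delta_k$. We apply the gradient estimate for harmonic functions on
each complex line through the common center. It shows that the
oscillation of $\log|A|$ on $\Delta'$ is $O(mL/R_k)=o(1)$. With
$A_0:=|A(c_k,c_{k+1})|$, we therefore have
\begin{equation}\label{eqn:A0}
 |A|=A_0(1+o(1))\qquad\text{on $\Delta'$}.
\end{equation}
Set $d:=A_0\rho^2$; this will be the distance by which the two orbits
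separate. Since $KR=K^{16\cdot4^k}$ and $5m/4\leq10\cdot4^k$, we see
from (\ref{eqn:A}) that $K^{6\cdot4^k}\lesssim d\lesssim K^{-2}R$. In
particular,
\begin{equation}\label{eqn:d}
 \log R=o(d)\qquad\text{and}\qquad d=o(R).
\end{equation}

\smallskip\noindent
\emph{Step 2: The orbit of $f(s)$ follows that of $v$.}
Let $(s,t)\in\Delta'$ and set $w_n:=f^{n+1}(s)$. By
(\ref{eqn:critical}),
\begin{equation}\label{eqn:fall}
 w_0-v=\pm a(s-c_k)^2(1+o(1)),
\end{equation}
so $|w_0-v|\lesssim K/R$. In the notation of Lemma~\ref{lem:shadowing},
\[
 \tau_n\leq|w_0-v|\cdot\|(f^n)'(v)\|\cdot N(z_n).
\]
Since $N(v)\lesssim1$, we have $\tau_0\lesssim K/R\leq K^{-14}$. For
$1\leq n<m$, condition (b) and (\ref{eqn:window}) give
$\tau_n\lesssim K^{1/2-3n/4}\leq K^{-n/4}$. Thus $\tau_n=o(2^{-n})$ for
all $n<m$, and Lemma~\ref{lem:shadowing} applies with $\eps=o(1)$. At
the last time $m$, we have
\[
 \frac{|e_m|}{|z_m|}\lesssim\frac KR\cdot\frac{|A|}{R}
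 \lesssim K^{1-3m/4}\leq K^{-m/2}.
\]
As $|z_n|\geq1$ by (c), we conclude that
\begin{equation}\label{eqn:copyposition}
 w_n/z_n=1+o(2^{-n})\qquad\text{for $0\leq n\leq m$}.
\end{equation}
Combining this with the other conclusions of the lemma, we obtain
\begin{equation}\label{eqn:copyderivative}
 \frac{\|f'(w_n)\|}{\|f'(z_n)\|}=1+o(2^{-n})\quad\text{and}\quad
 N(w_n)\leq4R\qquad\text{for $0\leq n<m$}.
\end{equation}
The lemma also gives $w_m-t=A\cdot(w_0-v)(1+o(1))$. By (\ref{eqn:A0})
and (\ref{eqn:fall}), this means that
\begin{equation}\label{eqn:B}
 f^{m+1}(s)-t=(s-c_k)^2B(s,t),\qquad\text{where}\quad
 79A_0\leq|B|\leq121A_0.
\end{equation}
Being bounded, $B$ extends holomorphically across $\{s=c_k\}$ to all of
$\Delta'$.

\smallskip\noindent
\emph{Step 3: Aiming at a point which climbs twice.}
Let $h:=h_{2k+4}=KR^2$, so that $R_{k+2}=Kh^2$. For $(s,t)\in\Delta'$
and $u\in\D_1(c_{k+2})$, define
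\[
 Y(s,t,u):=G_{h,R+d}\circ G_{R_{k+2},h}(u),
\]
where both branches are taken at the parameter $\Phi_k(s,t)$. Then $Y$
is holomorphic, and $Y=R+d+O(\log R)$. By (\ref{eqn:d}),
\begin{equation}\label{eqn:Y}
 \begin{gathered}
 Y-t=d(1+o(1)),\qquad Y=R(1+o(1)),\\
 f(Y)=h(1+o(1)),\qquad f^2(Y)=u.
 \end{gathered}
\end{equation}
So $(Y-t)/B$ has no zeros on the convex domain
$\Delta'\times\D_1(c_{k+2})$, and has a holomorphic square root $q$
there. Since $d=A_0\rho^2$, we have $\rho/12\leq|q|\leq\rho/8$.

Let $(t,u)\in\Delta_{k+1}$. By Rouch\'e's theorem, the equation
$s-c_k=q(s,t,u)$ has exactly one solution $s=\sigma(t,u)$ in
$\D_{\rho/2}(c_k)$, counting multiplicity. Hence $\sigma$ is
holomorphic. For $s=\sigma(t,u)$, equation (\ref{eqn:B}) gives
\begin{equation}\label{eqn:sigma}
 f^{m+1}(s)=Y,\qquad\text{and also}\qquad
 \rho/12\leq|s-c_k|\leq\rho/8.
\end{equation}
We define $\Phi_{k+1}$ by (\ref{eqn:nextfamily}).

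\smallskip\noindent
\emph{Step 4: Verification.}
At the parameter $\Phi_{k+1}(t,u)$, the orbit of $v_{k+2}=v_k$ begins
with
\[
 \underbrace{v_k,\ \dots,\ f^{m_k-1}(v_k)}_{m_k\text{ points}},\quad s,
 \quad\underbrace{w_0,\ \dots,\ w_{m-1}}_{m_{k+1}\text{ points}},\quad
 w_m=Y,\quad f(Y),\quad u.
\]
So it reaches $u$ at time $m_k+m_{k+1}+3=m_{k+2}$, which proves (i).
Property (iii) follows from (\ref{eqn:copyposition}) and the inclusion
$\Phi_{k+1}(\Delta_{k+1})\subset\Phi_k(\Delta')$. This inclusion also
shows that $f$ is $k$- and $(k+1)$-admissible. It remains to check the
conditions for $(k+2)$-admissibility at the points preceding $u$.

For the first $m_k$ points, they follow from $k$-admissibility.

The point $s$ has modulus $h_{2k+1}(1+o(1))$, and $|f(s)|\approx1$. By
(\ref{eqn:derivative}) and (\ref{eqn:sigma}),
\[
 \|f'(s)\|\approx\rho R_k^2=1/K\qquad\text{and}\qquad
 N(s)\approx R_k^2/\rho=R/K^2.
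\]

For $n<m$, the point $w_n$ occurs at the time $m_k+1+n>n$. So it
inherits (a) and (c) from $z_n$, by (\ref{eqn:copyposition}),
(\ref{eqn:copyderivative}) and the remark after
Definition~\ref{defn:admissible}. Condition (b) follows from
(\ref{eqn:copyderivative}).

Finally, $Y$ and $f(Y)$ satisfy (c) by (\ref{eqn:Y}). By
Lemma~\ref{lem:branches}, we have $\|f'\|\approx1/K$ and
$N\lesssim h^2=R_{k+2}/K$ at both points.

The induction hypothesis was used only through (i) and the explicit
inequalities (a)--(c). Hence none of the implied constants depends on
$k$, and one choice of $K$ serves for all stages.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Fix $K$ so large that Proposition~\ref{prop:nested} holds, that
$K^{-3/4}\leq\theta$ and that $L\geq2e^3$. By (iii), the sets
$\Phi_k(\Delta_k)$ have a common point $(\alpha,\beta)$. Let
$f:=f_{\alpha,\beta}$. This map is $k$-admissible for every $k$. By
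(\ref{eqn:window}) and continuity,
\begin{equation}\label{eqn:contraction}
 K^{-5/4}\leq\|f'(z)\|\leq\theta\qquad\text{for all $z\in P(f)$}.
\end{equation}

\begin{lem}[Empty Fatou set]\label{lem:julia}
We have $J(f)=\C$.
\end{lem}

\begin{proof}
An entire function with finitely many singular values has neither
wandering domains nor Baker domains \cite{el,gk}. So every component of
$F(f)$ is eventually mapped into an attracting basin, a parabolic basin
or a Siegel disk, and every point of $F(f)$ has a bounded orbit. The
orbits of $\alpha$ and $\beta$ are unbounded by (i), so both points lie
in $J(f)$. Every cycle of attracting or parabolic basins contains a
singular value \cite[Theorem~7]{bergweiler}, and hence there are no such
basins.

Suppose that $U$ is a periodic Siegel disk. By the same theorem,
$\partial U\subset P(f)$. By (c), the set $P(f)$ is disjoint from the
circles $\{|z|=e^3h_j\}$, $j\geq0$. If $U$ were unbounded, it would
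meet, and therefore contain, all but finitely many of these circles.
This is impossible, as $U\neq\C$ is simply connected.

So the boundaries of the disks in the cycle of $U$ form a compact
forward invariant set $X\subset P(f)\cap J(f)$. By
(\ref{eqn:contraction}), we have $\|f'\|<1$ on the spherical
$\delta$-neighborhood of $X$ for small $\delta>0$. This neighborhood is
bounded and is mapped into itself. By Montel's theorem it lies in
$F(f)$, a contradiction.
\end{proof}

\begin{lem}[No loss of mass]\label{lem:tight}
Let $\psi(z):=(\log^+|z|)^{1/3}$ and $n_k:=m_k+1$. Then the measures
\[
 \nu_k:=\frac1{n_k}\sum_{n=0}^{m_k}\delta_{f^n(v_k)}
\]
satisfy $\sup_k\int\psi\,d\nu_k<\infty$.
\end{lem}

\begin{proof}
Set $S_k:=n_k\int\psi\,d\nu_k$. By (c), we have $\log|z|\geq1$ on
$P(f)$, and the cube root is $1$-Lipschitz on $[1,\infty)$. The first
$n_k$ terms of the sum $S_{k+2}$ add up to $S_k$. By (iii), the next
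$n_{k+1}$ terms add up to at most $S_{k+1}+2$. The two remaining points
have modulus at most $2R_{k+2}$. Hence there is $C=C(K)$ such that
\[
 S_{k+2}\leq S_k+S_{k+1}+C\,4^{k/3},\qquad\text{while}\qquad
 n_{k+2}=n_k+n_{k+1}+2.
\]
So $M_k:=\max(S_k/n_k,\,S_{k+1}/n_{k+1})$ satisfies
$M_{k+1}\leq M_k+C\,4^{k/3}/n_{k+2}$. By induction, $n_k\geq(8/5)^k$.
Since $4^{1/3}<8/5$, the sequence $(M_k)$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm:cosine}]
The first two claims are Lemma~\ref{lem:julia} and
(\ref{eqn:contraction}). By Lemma~\ref{lem:tight}, the sequence
$(\nu_k)$ is tight. Hence a subsequence converges weakly to a
probability measure $\nu$ on the closed set $P(f)$, and
$\int\psi\,d\nu<\infty$. The total variation of $f_*\nu_k-\nu_k$ is at
most $2/n_k$ and $f$ is continuous, so $\nu$ is invariant.

Almost every ergodic component $\mu$ of $\nu$ is supported on $P(f)$ and
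satisfies $\int\psi\,d\mu<\infty$. If such a $\mu$ had an atom, it would
be carried by a periodic cycle. This cycle would be attracting by
(\ref{eqn:contraction}), contrary to Lemma~\ref{lem:julia}.
\end{proof}

\begin{proof}[Proof of the Corollary]
Let $f$ be as above and $v\in\{\alpha,\beta\}$. We have
\[
 |(f^n)'(v)|=\|(f^n)'(v)\|\cdot\frac{1+|f^n(v)|^2}{1+|v|^2}.
\]
By (\ref{eqn:contraction}), the lower limit in question is at least
$-5L/4$. There are infinitely many $k$ with $v_k=v$, and for these
$|f^{m_k+1}(v)|\leq e|v_{k+1}|$ by (iii). So the lower limit is at most
$\log\theta$.
\end{proof}

\section{Exponential Maps}\label{sec:exp}

In this section, $f(z)=\lambda e^z$. We will show that a measure with
negative exponent would pass its contraction on to the singular orbit,
where it is ruled out by the following result.

\begin{thm}[Levin, Przytycki and Shen \cite{lps}]\label{thm:lps}
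If $0$ does not lie in the basin of an attracting cycle of $f$, then
$\liminf_{n\to\infty}\frac1n\log|(f^n)'(0)|\geq0$.
\end{thm}

It is convenient to compare orbits multiplicatively. For $z\neq0$, set
\[
 \Pi_n(z):=\prod_{j=0}^{n-1}|f^j(z)|
 =|(f^n)'(z)|\,\frac{|z|}{|f^n(z)|}.
\]

\begin{lem}[Multiplicative shadowing]\label{lem:expshadowing}
Let $z\neq0$ and $\delta_0\in\C$ satisfy
$|\delta_0|\sum_{j<n}\Pi_j(z)\leq1/4$. Then, for $0\leq j\leq n$,
\[
 f^j(ze^{\delta_0})=f^j(z)e^{\delta_j},\qquad\text{where}\quad
 |\delta_j|\leq2|\delta_0|\Pi_j(z).
\]
\end{lem}

\begin{proof}
The identity holds with $\delta_{j+1}:=f^j(z)(e^{\delta_j}-1)$. Since
$|e^\delta-1|\leq|\delta|e^{|\delta|}$, we have
$|\delta_j|\leq|\delta_0|\Pi_j(z)\exp\bigl(\sum_{l<j}|\delta_l|\bigr)$.
By induction the sum is at most $1/2$, and $e^{1/2}<2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm:exp}]
Suppose that $\chi(\mu)<-2\kappa<0$. Let $(z_n)$ be a two-sided orbit in
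$J(f)$ which satisfies (\ref{eqn:birkhoff}). As $f$ omits $0$, all $z_n$
are nonzero. Set $M_k:=|z_{-1}\cdots z_{-k}|$, with $M_0:=1$. Then
\begin{equation}\label{eqn:backward}
 |z_0|M_{k-1}=|(f^k)'(z_{-k})|\leq(1+|z_0|^2)\|(f^k)'(z_{-k})\|
 =O(e^{-2\kappa k}).
\end{equation}
Let $W_k:=e^{\kappa k}M_k$.

\begin{claim}
There is $c\in(0,1)$ such that $W_k\geq c\min_{j<k}W_j$ for all
$k\geq1$.
\end{claim}

Suppose not. Then, for every $\eps>0$, there are arbitrarily large $k$
with $W_k\leq\eps W_j$ for all $j<k$. For such $k$, we have
$f(0)=z_{1-k}e^{\delta_0}$ with $\delta_0:=-z_{-k}$, and
\[
 |\delta_0|\Pi_j(z_{1-k})=\frac{M_k}{M_{k-1-j}}
 \leq\eps e^{-\kappa(j+1)}\qquad\text{for $0\leq j<k$}.
\]
Taking $j=0$, we see that $|z_{-k}|\leq\eps$. Since $\eps$ is arbitrary,
$0\in J(f)$. If $\eps$ is small, then Lemma~\ref{lem:expshadowing}
applies and gives $\sum_{j<k}|\delta_j|\leq1/2$. Hence
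\[
 |(f^k)'(0)|=\prod_{j=0}^{k-1}|z_{1-k+j}\,e^{\delta_j}|
 \leq2|z_0|M_{k-1}
\]
for infinitely many $k$. By (\ref{eqn:backward}), this contradicts
Theorem~\ref{thm:lps}. The claim is proved.

It follows that $W_k\geq c^k$. Together with (\ref{eqn:backward}), this
gives $\log M_k=O(k)$, and hence $\log|z_{-k}|=O(k)$. This holds for
almost every two-sided orbit. So, for a large constant $C$, the set $E$
of orbits with
\[
 \bigl|\log|z_{-k}|\bigr|\leq Ck\qquad\text{for all $k\geq1$}
\]
has positive measure.

Now fix a typical orbit, and let $n'$ denote the first time after $n$ at
which its shift belongs to $E$. Visits to $E$ have a positive limiting
frequency, so $n'-n=o(n)$ as $n\to+\infty$. Therefore
\[
 \bigl|\log|z_n|\bigr|\leq C(n'-n)=o(n).
\]
By (\ref{eqn:birkhoff}), it follows that
\[
 \Pi_n(z_0)=\|(f^n)'(z_0)\|\cdot\frac{1+|z_n|^2}{|z_n|}\cdot
 \frac{|z_0|}{1+|z_0|^2}=O(e^{-\kappa n}).
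\]
So Lemma~\ref{lem:expshadowing} applies, for all $n$, to all
sufficiently small $\delta_0$. It shows that the images of some
neighborhood of $z_0$ have spherical diameters tending to zero. Thus
$z_0\in F(f)$, a contradiction.
\end{proof}

\appendix

\section{Two Necessary Conditions}\label{app:necessary}

Here we prove Theorem~\ref{mainthm:necessary}. Let $f$ and $\mu$ be as
in its statement. The first part is a standard application of Koebe's
theorem.

\begin{lem}[Support]
The measure $\mu$ is supported on $P(f)$.
\end{lem}

\begin{proof}
Otherwise, by Poincar\'e recurrence, there is a two-sided orbit with
$z_0\notin P(f)$ which satisfies (\ref{eqn:birkhoff}) and for which
$(z_{-n})_{n\geq1}$ has a bounded subsequence. Let $D$ be a disk about
$z_0$ disjoint from $P(f)$, and let $\varphi_n$ be the branch of
$f^{-n}$ on $D$ with $\varphi_n(z_0)=z_{-n}$. Then
$|\varphi_n'(z_0)|\to\infty$. By Koebe's one-quarter theorem, applied
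along the bounded subsequence, every compact set lies in some
$\varphi_n(D)$. But $f$ is injective on each of these domains, so $f$
would be injective on $\C$.
\end{proof}

The second part is the usual proof of Przytycki's theorem (compare
\cite[Proposition~A.1]{riveraletelier}), with uniform continuity
replaced by an estimate in terms of $Q$.

\begin{lem}[Infinite moment]
We have $\int\log Q\,d\mu=\infty$.
\end{lem}

\begin{proof}
Fix $z$ and write $Q=Q(z)$. Let $g$ be $f$ followed by a rotation of the
sphere taking $f(z)$ to $0$. Then $g^{\#}=f^{\#}\leq Q$ on $\D_1(z)$, so
$|g|\leq\tan(1/2)<1$ on $\D_{1/(2Q)}(z)$. By Cauchy's estimates,
$|g'|\leq4Q$ and $|g''|\leq32Q^2$ on $\D_{1/(4Q)}(z)$. Hence
$\|f'(w)\|=(1+|w|^2)g^{\#}(w)$ has Lipschitz constant $O(Q^4)$ on this
disk, where the density of the spherical metric is at least $1/(2Q^2)$.
So for every $\eps>0$ there is $\eta>0$, independent of $z$, such that
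\begin{equation}\label{eqn:modulus}
 \|f'\|\leq\|f'(z)\|+\eps\qquad\text{on }
 B\bigl(z,\eta Q(z)^{-6}\bigr),
\end{equation}
where $B(z,r)$ denotes the spherical disk of radius $r$ about $z$.

The positive part of $\log\|f'\|$ is integrable. By monotone
convergence, we can choose $\eps,\kappa>0$ such that
$\int\log(\|f'\|+\eps)\,d\mu<-\kappa$. Suppose that $\log Q$ is
integrable. Then, by Birkhoff's theorem, some orbit $(z_n)_{n\geq0}$ in
$J(f)$ satisfies
\[
 r_n:=\prod_{j<n}\bigl(\|f'(z_j)\|+\eps\bigr)=O(e^{-\kappa n})
 \qquad\text{and}\qquad\frac1n\log Q(z_n)\to0.
\]
Choose $\delta>0$ with $\delta r_n\leq\eta Q(z_n)^{-6}$ for all $n$. By
(\ref{eqn:modulus}) and induction,
$f^n(B(z_0,\delta))\subset B(z_n,\delta r_n)$. Thus $z_0\in F(f)$, a
contradiction.
\end{proof}

\end{document}
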